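\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\title[A short construction of towers of bubbles]{A short construction of towers of bubbles for Yamabe-type equations and for the Br\'ezis-Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a closed locally conformally flat manifold of positive Yamabe type and of dimension $n\ge7$. Premoselli proved that the equation
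$$\triangle_g u+(c_nS_g+\ve)u=u^{2^*-1}$$
has positive solutions which, as $\ve\to0$, form a tower of any prescribed number of bubbles at any non-degenerate critical point of the mass. We give a short proof of this theorem. It needs no rate of convergence for the remainder: we only show that the remainder is small compared with the sum of the bubbles, and we then determine the parameters by Pohozaev identities on nested balls, in which self-interactions cancel exactly. The same proof gives Premoselli's sign-changing towers for the Br\'ezis-Nirenberg problem.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Positive towers on closed manifolds}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge7$. We assume that it is of positive Yamabe type, so that $L_g=\triangle_g+c_nS_g$ is coercive. Here $\triangle_g=-\mathrm{div}_g\nabla$, $c_n=\frac{n-2}{4(n-1)}$ and $S_g$ is the scalar curvature. We set
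$$a=\frac{n-2}{2},\qquad 2^*=\frac{2n}{n-2},\qquad p=2^*-1,$$
and consider, for $h\in C^1(M)$ and small $\ve>0$, the equation
\begin{equation}\label{eqY}
L_gu+\ve hu=u^{p},\qquad u>0\ \text{ in }M.
\end{equation}

For $\ve=0$ this is the Yamabe equation. Except on the round sphere, its solutions form a compact set when $n\le24$ (Khuri-Marques-Schoen \cite{KMS}), while Brendle \cite{Br} and Brendle-Marques \cite{BM} found counterexamples for $n\ge25$. Esposito-Pistoia-V\'etois \cite{EPV} showed that the term $\ve hu$ can produce blow-up, and Pistoia-Vaira \cite{PV} obtained clusters of bubbles. Towers, in which bubbles of very different heights concentrate at one point, were built by Morabito-Pistoia-Vaira \cite{MPV} at a center of symmetry where the Weyl tensor does not vanish. Premoselli \cite{P1} then constructed them on locally conformally flat manifolds, with no symmetry. The purpose of this paper is to give a simpler proof of his theorem.

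For $\mu>0$, $\xi\in M$ and $i\ge1$ let
$$\cB_{\mu,\xi}(x)=\mu^a\Big(\mu^2+\frac{d_g(x,\xi)^2}{n(n-2)}\Big)^{-a},\qquad \gamma_i=\frac{n-2}{2(n-4)}\Big(\frac{n-2}{n-6}\Big)^{i-1}-\frac12 .$$
Note that $0<\gamma_1<\gamma_2<\cdots$. We call $(u_\ve)_\ve$ a \emph{tower of $k$ bubbles at $\xi_0$ with signs $\kappa_1,\dots,\kappa_k\in\{\pm1\}$} if there are constants $d_i>0$, scales $\mu_{i,\ve}=(d_i+o(1))\ve^{\gamma_i}$ and points $\xi_{i,\ve}\to\xi_0$, with $d_g(\xi_{i+1,\ve},\xi_{i,\ve})=o(\mu_{i,\ve})$, such that $\psi_\ve=u_\ve-\sum_i\kappa_i\cB_{\mu_{i,\ve},\xi_{i,\ve}}$ satisfies
\begin{equation}\label{tower}
\|\psi_\ve\|_{H^1}\to0\quad\text{and}\quad |\psi_\ve|\le\big(o(1)+Cd_g(\cdot,\xi_0)\big)\sum_{i=1}^k\cB_{\mu_{i,\ve},\xi_{i,\ve}}
\end{equation}
as $\ve\to0$, the $o(1)$ being uniform in $M$. The mass $m$ is defined in Section \ref{flat}. The \emph{index} of an isolated critical point is the local Brouwer degree of the gradient. It equals $\pm1$ at a non-degenerate critical point.

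\begin{theo}[Premoselli \cite{P1}]\label{main}
Let $(M,g)$ be a closed locally conformally flat manifold of positive Yamabe type and of dimension $n\ge7$. Let $\xi_0$ be a non-degenerate critical point of $m$, let $h\equiv1$ and let $k\ge1$. Then \eqref{eqY} has a solution $u_\ve$ for all small $\ve>0$, and $(u_\ve)_\ve$ is a tower of $k$ positive bubbles at $\xi_0$.

More generally, this holds whenever $h\in C^1(M)$, $h(\xi_0)>0$, and $\xi_0$ is an isolated critical point of $m/h^{a}$ with non-zero index.
\end{theo}

\subsection{Sign-changing towers in Euclidean domains}

Let $\Omega\subset\RR^n$ be a smooth bounded domain and let $\triangle=-\sum_j\partial_j^2$. Sign-changing towers for the Br\'ezis-Nirenberg problem \cite{BN},
\begin{equation}\label{eqBN}
\triangle u-\ve u=|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
were found by Iacopetti-Vaira \cite{IV} in symmetric domains and by Premoselli in general ones. Our argument covers this case as well.

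\begin{theo}[Premoselli \cite{P1}]\label{mainBN}
Let $n\ge7$ and $k\ge1$, and let $\xi_0$ be an isolated critical point of the Robin function of $\Omega$ with non-zero index, for instance a non-degenerate one. Then \eqref{eqBN} has a solution $u_\ve$ for all small $\ve>0$, and $(u_\ve)_\ve$ is a tower of $k$ bubbles at $\xi_0$ with alternating signs.
\end{theo}

\subsection{Strategy of the proof and outline}

The proof is a finite-dimensional reduction. The difficulty is that the equations for the parameters have very different sizes, the equation for the center of a bubble being much smaller than the one for its scale. In \cite{P1} they are obtained by testing against approximate kernel elements. This calls for sharp pointwise bounds on the remainder, which are proved by an induction through the tower and take up most of that paper.

We do without such bounds. We solve the equation up to Lagrange multipliers with a remainder that is merely $o(\sum_iU_i)$, where the $U_i$ are the bubbles. One convolution estimate and one compactness argument suffice for this. We then test the equation against derivatives of the \emph{solution} $u$, on a ball $B_\ell$ containing the bubbles $\ell,\dots,k$. In that ball $u$ is the Newtonian potential of $\one_{B_\ell}\triangle u$ plus a harmonic function. The first part carries the large errors, but it drops out exactly, by antisymmetry. The harmonic part is needed only to leading order, and our rough estimate provides that. Finally, each multiplier is supported near the core of its own bubble, so the resulting $k(n+1)$ conditions are equivalent, through a triangular system, to the vanishing of the multipliers.

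Several ingredients come from earlier work. The exponents $\gamma_i$, the form of the centers and the idea of measuring the remainder against the sum of the bubbles are taken from \cite{P1}. The radii of the balls are Druet's radii of influence \cite{Dr}, introduced to apply Pohozaev identities in a priori blow-up analysis. The use of local Pohozaev identities to remove the multipliers in a reduction follows Peng-Wang-Yan \cite{PWY}. Proving invertibility in a weighted sup norm by contradiction is a classical method, see del Pino-Felmer-Musso \cite{DFM} and, for bubble trees, Deng-Sun-Wei \cite{DSW}. An estimate close to our Proposition \ref{proplin}, for general bubble trees, is proved in Premoselli \cite{P2} by an inductive analysis. We use no result from these papers. Our contribution is to show that the rough estimate is enough for towers, and to give it a short proof. We do not recover the sharp remainder estimates of \cite{P1}, which are of independent interest.

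Besides standard elliptic theory and degree theory, we rely on the usual bounds on Green's functions, the positive mass theorem and the non-degeneracy of the standard bubble. These are stated in Section \ref{notations}, where the ansatz is also defined. Sections \ref{lin} and \ref{nonlin} treat the linear and the nonlinear problem. Theorem \ref{main} is proved in Section \ref{poho} and Theorem \ref{mainBN} in Section \ref{secBN}. The convolution estimate is proved in the Appendix.

\section{Notations and approximate solutions}\label{notations}

\subsection{Flat coordinates and the mass}\label{flat}

Let $\Gamma(x)=\frac{1}{(n-2)\omega_{n-1}}|x|^{2-n}$ be the fundamental solution of $\triangle$ in $\RR^n$. Given $\xi\in M$, choose a conformal metric that is flat near $\xi$ and equals $g$ at $\xi$. In Euclidean coordinates, the Green's function of its conformal Laplacian with pole $\xi$ is $\Gamma(x-\xi)+m(\xi)+O(|x-\xi|)$. This defines the mass. The choice of the metric is irrelevant, because two flat conformal charts differ by a M\"obius map, under which $\Gamma(x-y)$ transforms like a Green's function. By the positive mass theorem of Schoen-Yau \cite{SY}, $m>0$ everywhere unless $(M,g)$ is conformal to the round sphere, in which case $m\equiv0$. The assumptions of Theorem \ref{main} exclude the latter case.

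Write $g=\Lambda^{2/a}\tilde g$, with $\Lambda>0$ smooth and $\tilde g$ flat near $\xi_0$. Multiplying $\tilde g$ by a large constant, we identify the $\tilde g$-ball of radius $5$ about $\xi_0$ with the Euclidean ball $B(0,5)$. From now on the distance $d$, gradients and integrals refer to $\tilde g$. In particular $d(x,y)=|x-y|$ in $B(0,2)$. Let $L=L_{\tilde g}$, $\tilde h=\Lambda^{2/a}h$ and $F(s)=|s|^{p-1}s$. By conformal covariance, $u/\Lambda$ solves \eqref{eqY} if and only if $u$ is a positive solution of
\begin{equation}\label{eq}
Lu+\ve\tilde hu=F(u).
\end{equation}

The Green's function $G$ of $L$ is symmetric and satisfies (see \cite[Appendix A]{DHR})
\begin{equation}\label{green}
C^{-1}d(x,y)^{2-n}\le G(x,y)\le Cd(x,y)^{2-n},\qquad |\nabla_xG(x,y)|\le Cd(x,y)^{1-n}.
\end{equation}
The operator $\cG\rho=\int_MG(\cdot,y)\rho(y)\,dy$ is bounded from $L^\infty$ to $C^{1,\beta}$ for $0<\beta<1$. On $B(0,2)\times B(0,2)$ the function $H(x,y)=G(x,y)-\Gamma(x-y)$ is smooth and symmetric. We set $R(x)=H(x,x)$. Since the flat metric $\Lambda(\xi)^{2/a}\tilde g$ equals $g$ at $\xi$, we have $m=\Lambda^{-2}R$, and so
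$$\Phi:=\log R-a\log\tilde h=\log(m/h^a)\quad\text{near }0 .$$
We fix $\delta\in(0,\frac14]$ such that, in $\overline B(0,\delta)$, the functions $R$ and $\tilde h$ are positive and $0$ is the only critical point of $\Phi$. By assumption $\deg(\nabla\Phi,B(0,\delta),0)\ne0$.

\subsection{The parameters}

Let $U(y)=\big(1+\frac{|y|^2}{n(n-2)}\big)^{-a}$, which solves $\triangle U=U^p$ in $\RR^n$, and let $D_1=\int_{\RR^n}U^p$ and $D_2=\int_{\RR^n}U^2$. Our parameters are
$$(t_\ell,z_\ell)_{1\le\ell\le k}\in\cS=\big([\tfrac12,\tfrac32]\times\overline B(0,\delta)\big)^k .$$
We define the centers by $\xi_1=z_1$ and $\xi_\ell=\xi_{\ell-1}+\mu_{\ell-1}z_\ell$. With the notation $\Theta_\ell=D_2\tilde h(\xi_1)\ve\mu_\ell^2$, we define the scales $\mu_\ell>0$ successively by
\begin{equation}\label{defmu}
aD_1^2R(\xi_1)\mu_1^{n-2}=t_1\Theta_1,\qquad aD_1U(z_\ell)\Big(\frac{\mu_\ell}{\mu_{\ell-1}}\Big)^{a}=t_\ell\Theta_\ell\quad(2\le \ell\le k).
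\end{equation}
This is possible because $a>2$. Since $(n-4)\gamma_1=1$ and $(a-2)\gamma_\ell=1+a\gamma_{\ell-1}$, each $\mu_\ell$ is $\ve^{\gamma_\ell}$ times a positive continuous function on $\cS$ that does not depend on $\ve$. Hence $\mu_1\to0$ and $\mu_\ell/\mu_{\ell-1}\to0$, and for small $\ve$
\begin{equation}\label{centers}
|\xi_i|\le\tfrac12,\qquad |\xi_j-\xi_i|\le\tfrac12\mu_i\quad\text{for }i<j.
\end{equation}

Throughout, $\ve$ is small, and constants $C$ and symbols $O(\cdot)$, $o(\cdot)$ are uniform with respect to the parameters. To prove a uniform statement it is enough to consider a sequence $\ve\to0$ along which the parameters converge. All limits of rescaled functions are taken along such a sequence. We then let $\cO_i=\RR^n\setminus\{\lim z_{i+1}\}$ for $i<k$, and $\cO_k=\RR^n$.

\subsection{The ansatz}

On $M$ we define
$$\theta_i=\mu_i+d(\cdot,\xi_i),\qquad U_i=\mu_i^a\Big(\mu_i^2+\frac{d(\cdot,\xi_i)^2}{n(n-2)}\Big)^{-a},\qquad V=\sum_{i=1}^kU_i .$$
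Thus $U_i$ is comparable to $\mu_i^a\theta_i^{2-n}$, and $V^p$ to $\sum_iU_i^p$. Since $V^{p-1}\ge\mu_1^2/C$ and $\ve\le C\mu_1^{n-4}$ with $n\geq 7$, we have
\begin{equation}\label{epsV}
\ve V=o(V^p)\quad\text{uniformly in }M.
\end{equation}
For a function $v$ on $M$ let $T_iv(y)=\mu_i^av(\xi_i+\mu_iy)$, for $|y|<1/\mu_i$. Then $T_iU_i=U$ and
\begin{equation}\label{sep}
T_iU_j\to0\quad\text{locally uniformly in }\cO_i,\text{ for }j\ne i.
\end{equation}
Indeed $T_iU_j\le(\mu_i/\mu_j)^a$ if $j<i$, while for $j>i$ the function $T_iU_j$ is a bubble whose scale tends to $0$ and whose center tends to $\lim z_{i+1}$.

The following convolution estimate is the only one we need. It is proved in the Appendix.

\begin{lemma}\label{conv}
The measure $\sigma_i=\mu_i^{-a}U_i^p\,dy$ on $M$ has bounded mass, and for all $f\in L^\infty(M)$
$$|\cG(fU_i^p)|+\theta_i|\nabla\cG(fU_i^p)|\le C\|f\|_{L^{2n}(\sigma_i)}\,U_i\quad\text{in }M.$$
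\end{lemma}

Let $1\le\ell\le k$. We call a family of functions $\rho$ on $M$ \emph{$\ell$-negligible} if $|\rho|\le C\sum_{i\le\ell}U_i^p$ and
$$(\rho/U_i^p)(\xi_i+\mu_iy)\to0\quad\text{for a.e. }y\in\RR^n\text{ and each }i\le\ell .$$
We say \emph{negligible} when $\ell=k$. An $\ell$-negligible $\rho$ can be written $\rho=f\sum_{i\le\ell}U_i^p$, where $f$ is uniformly bounded and $f(\xi_i+\mu_iy)\to0$ a.e. After rescaling, $\sigma_i$ becomes $U^p\,dy$ on $\{|y|<1/\mu_i\}$, and the rest of $M$ has mass $O(\mu_i^2)$. Dominated convergence therefore gives $\|f\|_{L^{2n}(\sigma_i)}\to0$ for $i\le\ell$. By Lemma \ref{conv}, uniformly in $M$,
\begin{equation}\label{negl}
\cG\rho=o\Big(\sum_{i\le\ell}U_i\Big)\quad\text{and}\quad\nabla\cG\rho=o\Big(\sum_{i\le\ell}\frac{U_i}{\theta_i}\Big)\qquad\text{if $\rho$ is $\ell$-negligible.}
\end{equation}

Our approximate solution is
$$W=\sum_{i=1}^kW_i,\qquad W_i=\cG(U_i^p).$$
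It satisfies
\begin{equation}\label{estW}
|W_i|+\theta_i|\nabla W_i|\le CU_i,\qquad \|W_i-U_i\|_{W^{1,\infty}(M)}\le C\mu_i^a,\qquad W_i\ge U_i/C .
\end{equation}
The first bound is Lemma \ref{conv}. It implies the second one outside $B(0,1)$. The second one then holds in $B(0,1)$ by the maximum principle, since $W_i-U_i$ and its derivatives are harmonic in $B(0,2)$. For the third, integrate the lower bound in \eqref{green} over $y\in B(\xi_i,\mu_i)$, where $d(x,y)\le\theta_i(x)$. By \eqref{sep} and \eqref{estW},
\begin{equation}\label{limW}
T_iW\to U\ \text{ locally uniformly in }\cO_i,\qquad F(W)-\sum_iU_i^p\ \text{ is negligible.}
\end{equation}

\subsection{Kernel elements}

Let $Z_0=y\cdot\nabla U+aU$ and $Z_j=\partial_jU$ for $1\le j\le n$. By Bianchi-Egnell \cite{BE}, these functions form a basis of the space of solutions $Z\in D^{1,2}(\RR^n)$ of $\triangle Z=pU^{p-1}Z$. Fix a smooth function $\zeta\ge0$, $\zeta\not\equiv0$, with compact support in $\{1<|y|<2\}$. This support is contained in every $\cO_i$. As the $Z_j$ are analytic and linearly independent, the matrix
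$$Q=\Big(\int_{\RR^n}\zeta Z_jZ_q\,dy\Big)_{0\le j,q\le n}$$
is invertible. For $1\le i\le k$, $0\le j\le n$ and $\nu\in\RR^{k(n+1)}$ we let
$$Y_{ij}(x)=\mu_i^{-ap}(\zeta Z_j)\Big(\frac{x-\xi_i}{\mu_i}\Big),\qquad \nu\cdot Y=\sum_{i,j}\nu_{ij}Y_{ij}.$$
We have $|Y_{ij}|\le CU_i^p$. By \eqref{centers}, functions $Y_{ij}$ with different indices $i$ have disjoint supports, so the $Y_{ij}$ are linearly independent. Finally we let
$$E=\Big\{\vp\in C^0(M):\int_M\vp Y_{ij}=0\text{ for all }i,j\Big\},\qquad\|\vp\|_*=\|\vp/V\|_{L^\infty(M)} .$$

\section{The linear problem}\label{lin}

\begin{prop}\label{proplin}
For small $\ve$, the map
$$\cL:E\times\RR^{k(n+1)}\to C^0(M),\qquad \cL(\vp,\nu)=\vp-\cG\big(F'(W)\vp+\nu\cdot Y\big)$$
is bijective, and $\|\vp\|_*+|\nu|\le C\|\cL(\vp,\nu)\|_*$.
\end{prop}

\begin{proof}
The space $E$ has codimension $k(n+1)$ and $\cG$ is compact on $C^0(M)$, so $\cL$ is Fredholm of index $0$. It is thus enough to prove the estimate. If it fails, there is a sequence $\ve\to0$ along which the parameters and $\nu$ converge, $\|\vp\|_*+|\nu|=1$, and $\|\cL(\vp,\nu)\|_*\to0$. Let
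$$\rho=F'(W)\vp+\nu\cdot Y,\qquad v=\cG\rho .$$
Then $\|\vp-v\|_*\to0$. Also $|\rho|\le CV^p$, so $|\nabla v|\le C\sum_jU_j/\theta_j$ by Lemma \ref{conv}.

Fix $i$. By these bounds, \eqref{sep} and Ascoli's theorem, along a subsequence $T_iv$ and $T_i\vp$ converge locally uniformly in $\cO_i$ to one function $\phi$, with $|\phi|\le U$ and $|\nabla\phi|\le C(1+|y|)^{1-n}$. In particular $\phi\in D^{1,2}(\RR^n)$. Passing to the limit in $\triangle v=\rho$ with \eqref{limW}, we get
$$\triangle\phi=pU^{p-1}\phi+\zeta\sum_{j=0}^n\bar\nu_{ij}Z_j,\qquad\text{where }\bar\nu=\lim\nu .$$
This holds weakly in $\cO_i$, hence in $\RR^n$, since points have zero capacity. Testing against each $Z_q$ gives $\sum_jQ_{jq}\bar\nu_{ij}=0$, so $\bar\nu_{ij}=0$ for all $j$. Therefore $\phi$ is a linear combination of the $Z_j$. As $\vp\in E$, we also have $\int\zeta Z_q\phi=0$ for all $q$, and so $\phi=0$.

This holds for every $i$. Hence $\nu\to0$ and $\rho$ is negligible. By \eqref{negl} we get $\|v\|_*\to0$, so that $\|\vp\|_*+|\nu|\to0$, a contradiction.
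\end{proof}

\section{The nonlinear problem}\label{nonlin}

\begin{prop}\label{propnonlin}
For small $\ve$ and each point of $\cS$ there is $(\vp,\nu)\in E\times\RR^{k(n+1)}$, with $\|\vp\|_*+|\nu|=o(1)$, such that $u=W+\vp$ satisfies
\begin{equation}\label{proj}
u=\cG\rho,\qquad\text{where }\ \rho=F(u)-\ve\tilde hu+\nu\cdot Y .
\end{equation}
For fixed $\ve$, the pair $(u,\nu)$ is a continuous map from $\cS$ to $C^1(M)\times\RR^{k(n+1)}$.
\end{prop}

\begin{proof}
Let $N(\vp)=F(W+\vp)-F(W)-F'(W)\vp-\ve\tilde h\vp$. Equation \eqref{proj} reads
\begin{equation}\label{fix}
(\vp,\nu)=\cL^{-1}\cG\Big(F(W)-\sum_iU_i^p-\ve\tilde hW\Big)+\cL^{-1}\cG\big(N(\vp)\big).
\end{equation}
The first term on the right has norm $o(1)$, by \eqref{epsV}, \eqref{negl}, \eqref{limW} and Proposition \ref{proplin}. Since $1<p<2$, we have $|F'(s)-F'(s')|\le p|s-s'|^{p-1}$. Together with \eqref{epsV} this gives
$$|N(\vp)-N(\vp')|\le\big(p\eta^{p-1}+o(1)\big)\|\vp-\vp'\|_*V^p\qquad\text{if }\|\vp\|_*,\|\vp'\|_*\le\eta .$$
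Moreover $N(0)=0$, and $\cG(V^p)\le CV$ by Lemma \ref{conv}. So, for a fixed small $\eta$ and all small $\ve$, the right-hand side of \eqref{fix} is a $\frac12$-contraction of the ball $\{\|\vp\|_*+|\nu|\le\eta\}$ into itself. Its unique fixed point has norm at most twice that of the first term, hence $o(1)$.

Now fix $\ve$ and take a convergent sequence of parameters. By \eqref{proj} the functions $u$ are bounded in $C^{1,\beta}$. Every limit point of $(u,\nu)$ in $C^1(M)\times\RR^{k(n+1)}$ yields a fixed point in the ball associated with the limit parameters. Continuity follows from uniqueness.
\end{proof}

From now on $u$, $\nu$ and $\rho=Lu$ are given by Proposition \ref{propnonlin}. By \eqref{epsV} and \eqref{limW},
\begin{equation}\label{rough}
u=W+o(V),\qquad T_iu\to U\text{ locally uniformly in }\cO_i,\qquad\rho-\sum_iU_i^p\text{ is negligible.}
\end{equation}
No finer estimate on $u$ will be needed.

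\section{Pohozaev identities and proof of Theorem \ref{main}}\label{poho}

\subsection{The reduced equations}

Let $B_1=B(0,1)$ and, for $\ell\ge2$, let $B_\ell=B(\xi_\ell,r_\ell)$ with $r_\ell=\sqrt{\mu_\ell\mu_{\ell-1}}$. Set $\mu_0=1$, and let $(e_j)$ be the standard basis of $\RR^n$. We use the vector fields and constants
$$X_{\ell0}=x-\xi_\ell,\quad\alpha_0=1,\qquad\qquad X_{\ell j}=\mu_{\ell-1}e_j,\quad\alpha_j=0\quad(1\le j\le n),$$
and the operators $\cD_{\ell j}=X_{\ell j}\cdot\nabla+a\alpha_j$. We define continuous functions on $\cS$ by
\begin{equation}\label{defP}
P_{\ell j}=\int_{B_\ell}\big(\rho+\ve\tilde hu-F(u)\big)\cD_{\ell j}u\,dx=\int_{B_\ell}(\nu\cdot Y)\,\cD_{\ell j}u\,dx .
\end{equation}

\begin{lemma}\label{triang}
For small $\ve$, if all the $P_{\ell j}$ vanish then $\nu=0$.
\end{lemma}

\begin{proof}
By \eqref{centers}, the support of $Y_{iq}$ is contained in $B_\ell$ if $i\ge\ell$ and is disjoint from $B_\ell$ if $i<\ell$. We argue by descending induction on $\ell$, and assume that $\nu_{iq}=0$ for all $i>\ell$. After rescaling, the equations $P_{\ell j}=0$ become
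$$\sum_{q=0}^n\nu_{\ell q}\int\zeta Z_q\,(y\cdot\nabla+a)T_\ell u\,dy=0,\qquad\sum_{q=0}^n\nu_{\ell q}\int\zeta Z_q\,\partial_jT_\ell u\,dy=0\quad(1\le j\le n).$$
Since $T_\ell u\to U$ uniformly on the support of $\zeta$, an integration by parts shows that the matrix of this system tends to $Q$. Hence $\nu_{\ell q}=0$ for all $q$.
\end{proof}

The next lemma is a form of the Pohozaev identity. In $B_\ell$ we write $u=\Gamma*(\rho\one_{B_\ell})+w_\ell$, so that
\begin{equation}\label{defw}
w_\ell(x)=\int_{B_\ell}H(x,y)\rho(y)\,dy+\cG\big(\rho\one_{M\setminus B_\ell}\big)(x).
\end{equation}

\begin{lemma}\label{identity}
We have $P_{\ell j}=I_{\ell j}-J_{\ell j}+K_{\ell j}$, where, with $\mathbf n$ the outer unit normal,
\begin{gather*}
I_{\ell j}=\int_{B_\ell}\rho\,\cD_{\ell j}w_\ell,\qquad J_{\ell j}=\ve\int_{B_\ell}\Big(\alpha_j\tilde h+\frac12X_{\ell j}\cdot\nabla\tilde h\Big)u^2,\\
K_{\ell j}=\int_{\partial B_\ell}\Big(\frac\ve2\tilde hu^2-\frac{|u|^{2^*}}{2^*}\Big)X_{\ell j}\cdot\mathbf n .
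\end{gather*}
\end{lemma}

\begin{proof}
We have $\mathrm{div}X_{\ell j}=n\alpha_j$ and $n/2^*=a=\frac n2-1$. By the divergence theorem, the terms $\ve\tilde hu-F(u)$ in \eqref{defP} therefore contribute $-J_{\ell j}+K_{\ell j}$. Next,
$$\int_{B_\ell}\rho\,\cD_{\ell j}(u-w_\ell)=\int_{B_\ell}\int_{B_\ell}A(x,y)\rho(x)\rho(y)\,dx\,dy,$$
where $A(x,y)=X_{\ell j}(x)\cdot\nabla\Gamma(x-y)+a\alpha_j\Gamma(x-y)$ is integrable. As $\Gamma$ is even and homogeneous of degree $-2a$,
$$A(x,y)+A(y,x)=\alpha_j\big[(x-y)\cdot\nabla\Gamma(x-y)+2a\Gamma(x-y)\big]=0 .$$
So the double integral vanishes.
\end{proof}

\subsection{Expansion of the reduced equations}

\begin{prop}\label{expansion}
Let $P_\ell=(P_{\ell0},\dots,P_{\ell n})$. As $\ve\to0$, uniformly in $\cS$,
\begin{align*}
\Theta_1^{-1}P_1&=\Big(t_1-1,\ \frac1{2a}\big(t_1\nabla\log R-a\nabla\log\tilde h\big)(z_1)\Big)+o(1),\\
\Theta_\ell^{-1}P_\ell&=\Big(t_\ell-1,\ \frac{t_\ell}{a}\nabla\log U(z_\ell)\Big)+o(1)\qquad(2\le\ell\le k).
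\end{align*}
\end{prop}

\begin{proof}
By \eqref{defmu}, $\Theta_1$ is comparable to $\mu_1^{n-2}$, and $\Theta_\ell$ to $(\mu_\ell/\mu_{\ell-1})^a$ for $\ell\ge2$.

\medskip
\textbf{Step 1: concentration in $B_\ell$.} For all $i$ we have $\int_MU_i^p\le C\mu_i^a$ and $\int_MU_i^2\le C\mu_i^2$. For $i<\ell$ we have $U_i\le\mu_{\ell-1}^{-a}$ and $|B_\ell|\le C(\mu_\ell\mu_{\ell-1})^{a+1}$, so that
$$\int_{B_\ell}U_i^p\le C\mu_\ell^a\,\frac{\mu_\ell}{\mu_{\ell-1}},\qquad\int_{B_\ell}U_i^2\le C\mu_\ell^2\Big(\frac{\mu_\ell}{\mu_{\ell-1}}\Big)^{a-1}.$$
Hence $\int_{B_\ell}U_i^p=o(\mu_\ell^a)$ and $\int_{B_\ell}U_i^2=o(\mu_\ell^2)$ for every $i\ne\ell$. By \eqref{rough} and \eqref{estW},
$$\rho=(1+f)\sum_iU_i^p,\qquad u-U_\ell=o(U_\ell)+O\Big(\mu_\ell^a+\sum_{i\ne\ell}U_i\Big),$$
where $f$ is bounded and $\|f\|_{L^1(\sigma_\ell)}\to0$. It follows that
\begin{equation}\label{conc}
\int_{B_\ell}|\rho-U_\ell^p|=o(\mu_\ell^a),\qquad\int_{B_\ell}|u-U_\ell|^2=o(\mu_\ell^2).
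\end{equation}
In particular $\int_{B_\ell}|\rho|\le C\mu_\ell^a$. Since the radius of $B_\ell$ is much larger than $\mu_\ell$, we also get, uniformly for $\psi$ in a bounded equicontinuous family,
\begin{equation}\label{dirac}
\int_{B_\ell}\rho\psi=\mu_\ell^a\big(D_1\psi(\xi_\ell)+o(1)\big),\qquad\int_{B_\ell}u^2\psi=\mu_\ell^2\big(D_2\psi(\xi_\ell)+o(1)\big).
\end{equation}
The second formula gives, for $1\le j\le n$,
\begin{equation}\label{estJ}
\begin{gathered}
J_{\ell0}=\Theta_\ell(1+o(1))\quad(\ell\ge1),\\
J_{1j}=\Theta_1\big(\tfrac12\partial_j\log\tilde h(z_1)+o(1)\big),\qquad J_{\ell j}=o(\Theta_\ell)\quad(\ell\ge2).
\end{gathered}
\end{equation}

\medskip
\textbf{Step 2: the boundary terms.} Outside $B_1$ we have $V\le C\mu_1^a$. Let now $\ell\ge2$, $x\notin B_\ell$ and $s=d(x,\xi_\ell)\ge r_\ell$. By \eqref{centers}, $\theta_i(x)\ge s/2$ for $i\ge\ell$, and $\theta_{\ell-1}(x)\le2\mu_{\ell-1}+s\le3s\mu_{\ell-1}/r_\ell$. Thus $U_i(x)/U_{\ell-1}(x)\le C(\mu_\ell/\mu_{\ell-1})^a(\mu_{\ell-1}/r_\ell)^{2a}=C$ for $i\ge\ell$, and
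\begin{equation}\label{outside}
V\le C\sum_{i<\ell}U_i\le C\mu_{\ell-1}^{-a}\quad\text{in }M\setminus B_\ell .
\end{equation}
By \eqref{epsV}, $|K_{\ell j}|\le C\int_{\partial B_\ell}V^{2^*}|X_{\ell j}|$. This is $O(\mu_1^n)$ if $\ell=1$. If $\ell\ge2$, then $|X_{\ell j}|\le\mu_{\ell-1}$ on $\partial B_\ell$, and the integral is $O(r_\ell^{n-1}\mu_{\ell-1}^{1-n})=O\big((\mu_\ell/\mu_{\ell-1})^{a+\frac12}\big)$. In both cases
\begin{equation}\label{estK}
K_{\ell j}=o(\Theta_\ell).
\end{equation}

\medskip
\textbf{Step 3: the terms $I_{1j}$.} Outside $B_1$ we have $|\rho|\le C\mu_1^{ap}$, so the second term of \eqref{defw} is $o(\mu_1^a)$ in $C^1$. Applying \eqref{dirac} to $H(x,\cdot)$ and to $\nabla_xH(x,\cdot)$, we obtain
$$w_1=\mu_1^a\big(D_1H(\cdot,\xi_1)+o(1)\big)\quad\text{in }C^1(\overline{B_1}).$$
By symmetry, $\nabla_xH(\xi_1,\xi_1)=\frac12\nabla R(\xi_1)$. Using \eqref{dirac} once more, we get for $1\le j\le n$
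\begin{equation}\label{estI1}
I_{10}=\mu_1^{n-2}D_1^2\big(aR(z_1)+o(1)\big),\qquad I_{1j}=\mu_1^{n-2}D_1^2\big(\tfrac12\partial_jR(z_1)+o(1)\big).
\end{equation}

\medskip
\textbf{Step 4: the terms $I_{\ell j}$ for $\ell\ge2$.} The first term of \eqref{defw} is $O(\mu_\ell^a)$ in $C^1$. For the second one, we observe that
$$\rho\one_{M\setminus B_\ell}-\sum_{i<\ell}U_i^p\quad\text{is $(\ell-1)$-negligible.}$$
Indeed, the required bound follows from \eqref{outside}. The almost everywhere convergence follows from \eqref{rough} and \eqref{sep}, because $(B_\ell-\xi_i)/\mu_i$ shrinks to a point for each $i<\ell$. By \eqref{negl}, the second term of \eqref{defw} is then $\sum_{i<\ell}W_i$, up to an error which is $o(\mu_{\ell-1}^{-a})$ and whose gradient is $o(\mu_{\ell-1}^{-a-1})$. By \eqref{estW}, the functions $W_{\ell-1}-U_{\ell-1}$ and $W_i$, $i<\ell-1$, are errors of the same kind. Since $(x-\xi_{\ell-1})/\mu_{\ell-1}=z_\ell+o(1)$ for $x\in B_\ell$, we obtain, uniformly in $B_\ell$,
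$$w_\ell=\mu_{\ell-1}^{-a}\big(U(z_\ell)+o(1)\big),\qquad\nabla w_\ell=\mu_{\ell-1}^{-a-1}\big(\nabla U(z_\ell)+o(1)\big).$$
As $|X_{\ell0}|\le r_\ell=o(\mu_{\ell-1})$ in $B_\ell$, Step 1 gives for $1\le j\le n$
\begin{equation}\label{estIl}
I_{\ell0}=\Big(\frac{\mu_\ell}{\mu_{\ell-1}}\Big)^aD_1\big(aU(z_\ell)+o(1)\big),\qquad I_{\ell j}=\Big(\frac{\mu_\ell}{\mu_{\ell-1}}\Big)^aD_1\big(\partial_jU(z_\ell)+o(1)\big).
\end{equation}

The proposition follows by inserting \eqref{estJ}, \eqref{estK}, \eqref{estI1} and \eqref{estIl} in Lemma \ref{identity} and using \eqref{defmu}.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Let $\Psi:\cS\to\RR^{k(n+1)}$ be the limit of $(\Theta_\ell^{-1}P_\ell)_{1\le\ell\le k}$ given by Proposition \ref{expansion}. At a zero of $\Psi$ all the $t_\ell$ equal $1$. Deforming $t_\ell$ linearly to $1$ in the last $n$ components of each block therefore leaves the zero set unchanged. It turns $\Psi$ into the product of the maps
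$$\Big(t_1-1,\frac1{2a}\nabla\Phi(z_1)\Big)\quad\text{and}\quad\Big(t_\ell-1,\frac{-2z_\ell}{n(n-2)+|z_\ell|^2}\Big),\quad2\le\ell\le k .$$
So $\Psi$ vanishes only at $(1,0)_{1\le\ell\le k}$, and its degree on $\cS$ is $\pm\deg(\nabla\Phi,B(0,\delta),0)\ne0$. Hence for all small $\ve$ there is a point of $\cS$ at which all the $P_{\ell j}$ vanish, and these points tend to $(1,0)_{1\le\ell\le k}$ as $\ve\to0$.

At such a point $\nu=0$ by Lemma \ref{triang}. Then $u$ solves \eqref{eq}, and it is of class $C^2$ by elliptic regularity. It is positive, since $u=W+o(V)$ and $W\ge V/C$. Thus $u_\ve=u/\Lambda$ solves \eqref{eqY}.

It remains to check that $(u_\ve)_\ve$ is a tower. Because the parameters converge to $(1,0)_{1\le \ell\le k}$, each $\ve^{-\gamma_i}\mu_i$ has a positive limit, $\xi_i\to0$ and $|\xi_{i+1}-\xi_i|=o(\mu_i)$. By \eqref{rough} and \eqref{negl} we have $u-W=o(V)$ and $\nabla(u-W)=o(\sum_iU_i/\theta_i)$. The functions $U_i/\theta_i$ are bounded in $L^2$, and $\mu_i^a\le C\theta_iU_i$. With \eqref{estW} this gives
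$$\Big\|u-\sum_iU_i\Big\|_{H^1}\to0,\qquad\Big|u-\sum_iU_i\Big|\le\big(o(1)+Cd(\cdot,\xi_0)\big)V .$$
Finally let $\lambda=\Lambda(\xi_0)^{1/a}$ and $\cB_i=\cB_{\lambda\mu_i,\xi_i}$. The ratio $d_g(x,\xi_i)/(\lambda d(x,\xi_i))$ is bounded above and below, and equals $1+O(d(x,\xi_0)+|\xi_i|)$. Hence
$$U_i/\Lambda=\big(1+o(1)+O(d(\cdot,\xi_0))\big)\cB_i .$$
The gradients of $U_i/\Lambda$ and $\cB_i$ are both $O(U_i/\theta_i)$, and the images of both functions under $T_i$ converge to $U/\Lambda(\xi_0)$ in $C^1_{loc}(\RR^n)$. By dominated convergence, $U_i/\Lambda-\cB_i\to0$ in $H^1$. This proves \eqref{tower} with $\mu_{i,\ve}=\lambda\mu_i$, $\xi_{i,\ve}=\xi_i$ and $\kappa_i=1$. \qed

\section{Alternating towers for the Br\'ezis-Nirenberg problem}\label{secBN}

We prove Theorem \ref{mainBN}. After a translation and a dilation, which multiplies $\ve$ by a constant, we may assume that $\xi_0=0$ and $B(0,5)\subset\Omega$. We replace $M$ by $\overline\Omega$, $d$ by the Euclidean distance and $L$ by $\triangle$ with Dirichlet conditions, and we take $\Lambda=1$ and $\tilde h=-1$. Then \eqref{eq} is \eqref{eqBN}. The function $R$ is now negative, by the maximum principle, and $-R$ is the Robin function. The upper bounds in \eqref{green} remain true \cite{GW}. The lower bound was used only for the last inequality of \eqref{estW}, which served only to prove that $u>0$.

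Let $\kappa_i=(-1)^{i-1}$. We write $|R|$ and $|\tilde h|$ for $R$ and $\tilde h$ in the definitions of $\Phi$, $\delta$ and $\Theta_\ell$ and in \eqref{defmu}. We set $W=\sum_i\kappa_iW_i$, and keep the weight $V$ and the notion of negligible function. In \eqref{limW}, \eqref{fix} and \eqref{rough}, the limit $U$ becomes $\kappa_iU$ and the sum $\sum_iU_i^p$ becomes $\sum_i\kappa_iU_i^p$. Since $F'(\pm U)=pU^{p-1}$, the proofs of Propositions \ref{proplin} and \ref{propnonlin} are unchanged, and $u=\cG\rho$ vanishes on $\partial\Omega$. Lemma \ref{identity} is unchanged too. In Lemma \ref{triang} the limit matrix is $\kappa_\ell Q$.

In the proof of Proposition \ref{expansion}, \eqref{conc} now holds with $\kappa_\ell U_\ell^p$ and $\kappa_\ell U_\ell$. For $\ell\ge2$ the expansions of $w_\ell$ and $\nabla w_\ell$ acquire the factor $\kappa_{\ell-1}$. So \eqref{estK} still holds, and each of the three main terms changes sign:
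\begin{itemize}
\item \eqref{estJ} holds with $-\Theta_\ell$ in place of $\Theta_\ell$ and $\log|\tilde h|$ in place of $\log\tilde h$, because $\tilde h<0$;
\item \eqref{estI1} holds as written, where now $R=-|R|$;
\item the right-hand sides in \eqref{estIl} are multiplied by $\kappa_\ell\kappa_{\ell-1}=-1$.
\end{itemize}
Therefore Proposition \ref{expansion} holds for $-P_\ell$, with $|R|$ and $|\tilde h|$ inside the logarithms. The degree argument and the proof of \eqref{tower} then apply as before, with the signs $\kappa_i$. Since $T_iu\to\kappa_iU$, the solutions change sign when $k\ge2$. \qed

\appendix

\section{Proof of Lemma \ref{conv}}

The density of $\sigma_i$ is at most $C\mu_i^2\theta_i^{-n-2}$, so $\sigma_i(M)\le C$. We claim that for each fixed $0\le s<n$,
\begin{equation}\label{riesz}
\int_Md(x,y)^{-s}\,d\sigma_i(y)\le C\theta_i(x)^{-s}\quad\text{for all }x\in M.
\end{equation}
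The set where $d(x,y)\ge\theta_i(x)/2$ contributes at most $2^s\theta_i(x)^{-s}\sigma_i(M)$. On its complement $\theta_i(y)\ge\theta_i(x)/2$, so the complement contributes at most
$$C\mu_i^2\theta_i(x)^{-n-2}\,\theta_i(x)^{n-s}\le C\theta_i(x)^{-s}.$$
This proves \eqref{riesz}.

Let $b\in\{n-2,n-1\}$. The exponent conjugate to $2n$ is $\frac{2n}{2n-1}$, and $s=\frac{2nb}{2n-1}<n$. By H\"older's inequality and \eqref{riesz},
$$\int_Md(x,y)^{-b}|f|U_i^p\,dy=\mu_i^a\int_Md(x,y)^{-b}|f|\,d\sigma_i\le C\mu_i^a\theta_i(x)^{-b}\|f\|_{L^{2n}(\sigma_i)} .$$
The lemma follows from the upper bounds in \eqref{green}, since $\mu_i^a\theta_i^{2-n}\le CU_i$. \qed

\begin{thebibliography}{99}

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. \textbf{100} (1991), 18--24.

\bibitem{Br} S. Brendle, \emph{Blow-up phenomena for the Yamabe equation}, J. Amer. Math. Soc. \textbf{21} (2008), 951--979.

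\bibitem{BM} S. Brendle and F. C. Marques, \emph{Blow-up phenomena for the Yamabe equation II}, J. Differential Geom. \textbf{81} (2009), 225--250.

\bibitem{BN} H. Br\'ezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. \textbf{36} (1983), 437--477.

\bibitem{DFM} M. del Pino, P. Felmer and M. Musso, \emph{Two-bubble solutions in the super-critical Bahri-Coron's problem}, Calc. Var. Partial Differential Equations \textbf{16} (2003), 113--145.

\bibitem{DSW} B. Deng, L. Sun and J. Wei, \emph{Sharp quantitative estimates of Struwe's decomposition}, Duke Math. J. \textbf{174} (2025).

\bibitem{Dr} O. Druet, \emph{From one bubble to several bubbles: the low-dimensional case}, J. Differential Geom. \textbf{63} (2003), 399--473.

\bibitem{DHR} O. Druet, E. Hebey and F. Robert, \emph{Blow-up theory for elliptic PDEs in Riemannian geometry}, Mathematical Notes, vol. 45, Princeton University Press, 2004.

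\bibitem{EPV} P. Esposito, A. Pistoia and J. V\'etois, \emph{The effect of linear perturbations on the Yamabe problem}, Math. Ann. \textbf{358} (2014), 511--560.

\bibitem{GW} M. Gr\"uter and K.-O. Widman, \emph{The Green function for uniformly elliptic equations}, Manuscripta Math. \textbf{37} (1982), 303--342.

\bibitem{IV} A. Iacopetti and G. Vaira, \emph{Sign-changing tower of bubbles for the Brezis-Nirenberg problem}, Commun. Contemp. Math. \textbf{18} (2016), 1550036.

\bibitem{KMS} M. A. Khuri, F. C. Marques and R. M. Schoen, \emph{A compactness theorem for the Yamabe problem}, J. Differential Geom. \textbf{81} (2009), 143--196.

\bibitem{MPV} F. Morabito, A. Pistoia and G. Vaira, \emph{Towering phenomena for the Yamabe equation on symmetric manifolds}, Potential Anal. \textbf{47} (2017), 53--102.

\bibitem{PWY} S. Peng, C. Wang and S. Yan, \emph{Construction of solutions via local Pohozaev identities}, J. Funct. Anal. \textbf{274} (2018), 2606--2633.

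\bibitem{PV} A. Pistoia and G. Vaira, \emph{Clustering phenomena for linear perturbation of the Yamabe equation}, arXiv:1511.07028.

\bibitem{P1} B. Premoselli, \emph{Towers of bubbles for Yamabe-type equations and for the Br\'ezis-Nirenberg problem in dimensions $n\ge7$}, J. Geom. Anal. \textbf{32} (2022), no. 3, Paper No. 73; arXiv:2009.01515.

\bibitem{P2} B. Premoselli, \emph{A priori estimates for finite-energy sign-changing blowing-up solutions of critical elliptic equations}, arXiv:2111.02470.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. \textbf{92} (1988), 47--71.

\end{thebibliography}

\end{document}
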